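\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{A short proof of sharp energy decay for nonlinearly damped systems and their discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Alabau-Boussouira, Privat and Tr\'elat that derives the energy decay rate of a nonlinearly damped first-order system from the observability of the undamped one. The mean of the energy over a moving time window satisfies a linear differential inequality with a free parameter. Taking this parameter to be an explicit function of time gives the decay rate, with explicit constants. The proof needs no auxiliary damped equation, no Jensen inequality, no weight depending on the solution, and no nonlinear recurrence or differential inequality. It also yields uniform decay estimates for space and time discretizations with numerical viscosity.
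\end{abstract}

\tableofcontents

\section{Introduction}
On a Hilbert space $X$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\Vert\cdot\Vert$, consider the damped system
\begin{equation}\label{eq}
u'(t)+Au(t)+BF(u(t))=0 .
\end{equation}
Here $A:D(A)\to X$ is skew-adjoint, the operator $B\neq0$ is bounded, selfadjoint and nonnegative, and $F:X\to X$ is Lipschitz on bounded sets. No monotonicity is required of $F$. The question is how fast the energy
$$
E_u(t)=\tfrac12\Vert u(t)\Vert^2
$$
tends to $0$ when the feedback degenerates at the origin. Alabau-Boussouira, Privat and Tr\'elat answered it in \cite[Theorem 1]{APT}, with a general formula for the rate, assuming that the undamped equation is observable through $B^{1/2}$.

\medskip

This paper has two aims.

The main one, in Section \ref{sec_cont}, is to reprove that theorem by a linear Gronwall argument. The proof consists of three elementary lemmas and uses no earlier decay result.

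The other one, in Section \ref{sec_disc}, is to show that the same argument gives uniform decay estimates for the numerical schemes of \cite{APT}. Space discretization is treated in Section \ref{sec_space}, and time and full discretizations in Section \ref{sec_time}.

\section{Continuous setting}\label{sec_cont}
\subsection{Main result}\label{sec_main}

\paragraph{Assumptions and notations.}
The framework is that of \cite[Section 2.1]{APT}. We fix a spectral representation of $B$, that is, a probability space $(\Omega,\mu)$ and a unitary map $U:L^2(\Omega,\mu)\to X$ such that $U^{-1}BU$ is the multiplication by a function $b$ with $0\leq b\leq\Vert B\Vert$. In this representation the feedback is $\rho(f)=U^{-1}F(Uf)$. It is subject to the sign condition\footnote{If $X$ is complex, $\langle\cdot,\cdot\rangle$ is the real part of the scalar product and $f\rho(f)$ means $\bar f\rho(f)$.}
\begin{equation}\label{sign}
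f\rho(f)\geq0\quad\text{a.e., for all } f\in L^2(\Omega,\mu),
\end{equation}
and, for all $f\in L^\infty(\Omega,\mu)$, to the growth conditions
\begin{equation}\label{growth}
\begin{aligned}
c_1\,g(|f|)&\leq|\rho(f)|\leq c_2\,g^{-1}(|f|)&&\text{a.e. on }\{|f|\leq1\},\\
c_1\,|f|&\leq|\rho(f)|\leq c_2\,|f|&&\text{a.e. on }\{|f|\geq1\}.
\end{aligned}
\end{equation}
Without loss of generality, $0<c_1\leq1\leq c_2$. The function $g$ is odd, increasing and $C^1$, with $g(0)=g'(0)=0$, and $g^{-1}$ is defined on $[0,1]$, as \eqref{growth} presupposes. For some $s_0\in(0,1]$, the function $H(s)=\sqrt s\,g(\sqrt s)$ is strictly convex on $[0,s_0^2]$. The other conditions imposed on $g$ in \cite{APT} will not be needed.

Set $r_0=H'(s_0^2)$. Since $H(0)=H'(0)=0$, the derivative $H'$ is an increasing homeomorphism from $[0,s_0^2]$ onto $[0,r_0]$. The decay rate involves the functions
$$
H^*(r)=\max_{0\leq s\leq s_0^2}\big(rs-H(s)\big),\qquad L(r)=\frac{H^*(r)}{r},\qquad \Lambda_H(s)=\frac{H(s)}{sH'(s)},
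$$
defined for $r>0$ and $s\in(0,s_0^2]$, and
$$
\psi(\xi)=\frac1{r_0}+\int_{1/\xi}^{r_0}\frac{dv}{v^2\big(1-\Lambda_H((H')^{-1}(v))\big)},\qquad \xi\geq\frac1{r_0}.
$$
Strict convexity gives $0<\Lambda_H<1$. For $r\in(0,r_0]$, the maximum defining $H^*(r)$ is attained at $s=(H')^{-1}(r)$, and for this $s$ we have
\begin{equation}\label{legendre}
(H^*)'(r)=s,\qquad L(r)=s\,(1-\Lambda_H(s)),\qquad \psi'(1/r)=\frac1{1-\Lambda_H(s)} .
\end{equation}
The first identity is the usual formula for the derivative of a Legendre transform, and the other two are read off from the definitions. As $\psi'\geq1$, the function $\psi$ is a $C^1$ diffeomorphism of $[1/r_0,+\infty)$. To give a meaning to the estimates for small times, we extend $\psi^{-1}$ by the constant $1/r_0$ on $[0,1/r_0]$, and $(H')^{-1}$ by the constant $s_0^2$ on $[r_0,+\infty)$.

Finally, we introduce two constants that depend only on $g$, $s_0$, $c_1$ and $c_2$:
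$$
\delta=\min\left(\frac{s_0^2}{\max(1,g^{-1}(1))^2},\ \frac1{r_0}\right),\qquad \kappa=\frac{c_1\delta}{1+c_2^2}.
$$
They satisfy $\delta\leq1$ and $\kappa r_0\leq1/2$.

\begin{theorem}\label{thm}
Assume, besides the above, that for some $T>0$ and $C_T>0$ all solutions of $\phi'+A\phi=0$ satisfy
\begin{equation}\label{obs}
C_T\Vert\phi(0)\Vert^2\leq\int_0^T\Vert B^{1/2}\phi(t)\Vert^2\,dt .
\end{equation}
Then each $u_0\in X$ is the initial value of a unique solution $u\in C^0([0,+\infty);X)\cap C^1([0,+\infty);D(A)')$ of \eqref{eq},\footnote{If $u_0\in D(A)$, then $u\in C^0([0,+\infty);D(A))\cap C^1([0,+\infty);X)$. This holds for any semilinear equation on a reflexive space whose linear part generates a contraction semigroup and whose nonlinearity is Lipschitz on bounded sets \cite[Proposition 4.3.9]{CH}. It is not used below.} and
\begin{equation}\label{decay}
E_u(t)\leq\max\left(\gamma_1,\frac{E_u(0)}{L(r_0)}\right)L\left(\frac1{\psi^{-1}(\gamma_2t)}\right)\qquad\text{for all }t\geq0,
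\end{equation}
where
$$
\gamma_2=\frac{\kappa\,C_T}{T+T^3\Vert B\Vert^2},\qquad\gamma_1=\frac{\Vert B\Vert}{\gamma_2}.
$$
If in addition $\limsup_{s\searrow0}\Lambda_H(s)<1$, then $\lambda=\sup_{(0,s_0^2]}\Lambda_H<1$ and
\begin{equation}\label{decay2}
E_u(t)\leq\max\left(\gamma_1,\frac{E_u(0)}{L(r_0)}\right)(H')^{-1}\left(\frac{\gamma_3}{t}\right)\qquad\text{for all }t>0,
\end{equation}
where $\gamma_3=1/((1-\lambda)\gamma_2)$.
\end{theorem}

This is \cite[Theorem 1]{APT} with its constants made explicit (see Remark \ref{rem}). For example, $g(s)=s^p$ for $s\geq0$, with $p>1$, gives $\Lambda_H=2/(p+1)$ and the rate $t^{-2/(p-1)}$.

Let us place the proof among the earlier ones. Feedbacks of arbitrary growth were treated by Lasiecka and Tataru \cite{LT}. They use the Jensen inequality to reach a nonlinear recurrence for $E_u(kT)$, which they compare with a nonlinear differential equation. A version of this method starting from linear observability is in \cite{DLT}. The functions $L$, $\psi$ and $\Lambda_H$, and the idea of using the Young inequality for the pair $(H,H^*)$, belong to the optimal-weight convexity method of Alabau-Boussouira \cite{A05,A10}, which was combined with observability in \cite{AA}. The proof in \cite{APT}, also outlined in \cite{Tr}, follows that line. It compares \eqref{eq} with a linearly damped equation, and the latter with the undamped one. It then applies the Jensen and Young inequalities on two families of subsets of $\Omega$, with a weight $L^{-1}(E_u(0)/\beta)$. This leads to a nonlinear recurrence, and the passage from the recurrence to the rate is taken from \cite{A05,AA}.

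Here the Young inequality is applied before integrating over $\Omega$, so that the Jensen inequality is not needed. Moreover, the weight is never tied to the solution. All estimates are then linear in the energy, and a moving average turns them into a linear differential inequality. The function $\psi$ appears for a simple reason: if $r(t)=1/\psi^{-1}(t)$, then $z=H^*(r)$ solves $z'+rz=0$ for $t\geq1/r_0$.

The simplification lies in this combination, and the separate devices have precedents. The comparison with the undamped flow goes back to Haraux \cite{H}, and Lemma \ref{lem_obs} is the variation of constants estimate used by Paunonen and Seifert \cite[proof of Theorem 2.1]{PS}. Weights that depend on time only were used by Martinez \cite{M}, although his general estimate does not recover the sharp rate for polynomial feedbacks. Choosing the free parameter of a linear differential inequality as a function of time is also the principle of Schonbek's Fourier splitting \cite{S}. Averaging along trajectories is a standard tool of Lyapunov theory.

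\begin{remark}[On the constants]\label{rem}
Since $\Vert B\Vert^2=\Vert B^{1/2}\Vert^4$, our $\gamma_1$ and $\gamma_2$ have the size stated in \cite{APT}. The prefactor is written there as $CT\max(\gamma_1,E_u(0))$. Theorem \ref{thm} gives this form with $C=1/(TL(r_0))$, hence with $C=1/L(r_0)$ when $T\geq1$. The constant $\gamma_3$ is written there as $\gamma_3\simeq1$.

These two notations have to be read for a given equation and a given $T$, because $C$ cannot be uniform as $T\to0$ and $\gamma_3$ cannot be uniform in $B$. To see this, take $X=\mathbb R$, $A=0$, $B=\varepsilon$, $F(u)=u^3/(1+u^2)$ and $g(s)=s^3$. Every $T>0$ is admissible, with $C_T=\varepsilon T$ and $\gamma_1=(1+\varepsilon^2T^2)/\kappa$. For $\varepsilon=1$ and $T\to0$, a uniform $C$ would force $E_u=0$. For $T=1$ and $\varepsilon\to0$, we have $E_u(t)\to E_u(0)$ at each fixed $t$, which excludes a uniform $\gamma_3$.
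\end{remark}

Feedbacks of linear growth, considered in \cite[Corollary 1]{APT}, require no approximation argument.

\begin{corollary}\label{cor}
In Theorem \ref{thm}, replace $g'(0)=0$ by $g'(0)>0$ and drop the convexity of $H$. Then $E_u(t)\leq2E_u(0)e^{-2\gamma t}$ for all $t\geq0$, where $\gamma=\kappa_0C_T/(T+T^3\Vert B\Vert^2)$ and $\kappa_0>0$ depends only on $g$, $c_1$ and $c_2$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm}}\label{sec_proof}
Well-posedness is classical. The operators $e^{tA}$ are unitary, and in the unknown $v(t)=e^{tA}u(t)$ the system \eqref{eq} is the ordinary differential equation $v'=-e^{tA}BF(e^{-tA}v)$ in $X$. The Cauchy--Lipschitz theorem provides a unique maximal solution. As $\Vert u\Vert=\Vert v\Vert$, the energy is $C^1$ and, by \eqref{sign},
\begin{equation}\label{diss}
E_u'(t)=-\langle u(t),BF(u(t))\rangle\leq0 .
\end{equation}
The solution is therefore bounded, hence global. The decay is proved in three steps.

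\paragraph{First step.} \emph{A pointwise estimate of the feedback.}

\begin{lemma}\label{lem_point}
For all $u\in X$ and all $r\in(0,r_0]$,
$$
\kappa r\left(\Vert B^{1/2}u\Vert^2+\Vert B^{1/2}F(u)\Vert^2\right)\leq\Vert B\Vert H^*(r)+\langle u,BF(u)\rangle .
$$
\end{lemma}

\begin{proof}
Both sides are continuous in $u$, so we may assume that $f=U^{-1}u$ is bounded. At a point where \eqref{growth} holds, put $p=|f|$, $q=|\rho(f)|$ and $m=\max(p,q/c_2)$. We claim that
\begin{equation}\label{claim}
r\delta m^2\leq H^*(r)+pq/c_1 .
\end{equation}
If $p\geq1$, then $m=p$ and $r\delta m^2\leq p^2\leq pq/c_1$. If $p\leq1$, then $q\geq c_1g(p)$ and $p\geq g(q/c_2)$, so that $pq\geq c_1mg(m)$ for either value of $m$. In this case we also have $m\leq\max(1,g^{-1}(1))$, whence $\delta m^2\leq s_0^2$. The definition of $H^*$ and the bound $\delta\leq1$ then give
$$
r\delta m^2\leq H^*(r)+H(\delta m^2)\leq H^*(r)+mg(m),
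$$
and \eqref{claim} follows. Since $p^2+q^2\leq(1+c_2^2)m^2$ and $c_1\leq1$, we obtain
\begin{equation}\label{point}
\kappa r\,(p^2+q^2)\leq H^*(r)+pq .
\end{equation}
By \eqref{sign}, $pq=f\rho(f)$. It remains to integrate \eqref{point} against $b\,d\mu$, whose mass is at most $\Vert B\Vert$.
\end{proof}

\paragraph{Second step.} \emph{Observability along the damped solution.}

\begin{lemma}\label{lem_obs}
For all $t\geq0$,
$$
2C_TE_u(t)\leq(1+T^2\Vert B\Vert^2)\int_t^{t+T}\left(\Vert B^{1/2}u(\sigma)\Vert^2+\Vert B^{1/2}F(u(\sigma))\Vert^2\right)d\sigma .
$$
\end{lemma}

\begin{proof}
The system is autonomous, so we may take $t=0$. By the Duhamel formula, the undamped solution starting from $u(0)$ is
$$
\phi(t)=u(t)+\int_0^te^{-(t-\sigma)A}BF(u(\sigma))\,d\sigma .
$$
Apply $B^{1/2}$ and take norms in $L^2=L^2(0,T;X)$. This gives
$$
\Vert B^{1/2}\phi\Vert_{L^2}\leq\Vert B^{1/2}u\Vert_{L^2}+T\Vert B\Vert\,\Vert B^{1/2}F(u)\Vert_{L^2},
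$$
and we conclude by \eqref{obs} and the Cauchy--Schwarz inequality in $\mathbb R^2$.
\end{proof}

Multiply the inequality of Lemma \ref{lem_obs} by $\kappa r/(T+T^3\Vert B\Vert^2)$, and use Lemma \ref{lem_point} and \eqref{diss}. With $E=E_u$ and $\gamma=\gamma_2$, we find
\begin{equation}\label{window}
2\gamma r\,E(t)\leq\Vert B\Vert H^*(r)+\frac{E(t)-E(t+T)}{T}\qquad\text{for all }t\geq0,\ r\in(0,r_0].
\end{equation}
Note also that \eqref{obs} forces $C_T\leq T\Vert B\Vert$, so that $\gamma_2Tr_0\leq\kappa r_0/2\leq1$.

\paragraph{Third step.} \emph{A linear differential inequality.}

The estimate \eqref{decay} is now a consequence of the following lemma.

\begin{lemma}\label{lem_decay}
Let $\gamma>0$ and $T>0$ be such that $\gamma Tr_0\leq1$, and let $E:[0,+\infty)\to[0,+\infty)$ be a continuous nonincreasing function satisfying \eqref{window}. Then, for all $t\geq0$,
$$
E(t)\leq\beta\,L\left(\frac1{\psi^{-1}(\gamma t)}\right),\qquad\text{where }\ \beta=\max\left(\frac{\Vert B\Vert}{\gamma},\frac{E(0)}{L(r_0)}\right).
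$$
\end{lemma}

\begin{proof}
Let $t_0=1/(\gamma r_0)$, so that $t_0\geq T$. For $t\leq t_0$, the right-hand side is $\beta L(r_0)\geq E(0)$. For $t\geq t_0$, define the $C^1$ functions
$$
V(t)=\frac1T\int_{t-T}^tE(\sigma)\,d\sigma,\qquad r(t)=\frac1{\psi^{-1}(\gamma t)},\qquad y(t)=L(r(t)).
$$
We have $E(t)\leq V(t)\leq E(t-T)$ and $V'(t)=(E(t)-E(t-T))/T$. Thus \eqref{window}, taken at time $t-T$ with $r=r(t)$, yields
\begin{equation}\label{sub}
V'+2\gamma rV\leq\Vert B\Vert H^*(r)\leq\beta\gamma ry .
\end{equation}
On the other hand, with $s=(H')^{-1}(r)$, the identities \eqref{legendre} give $r'=-\gamma r^2(1-\Lambda_H(s))<0$ and
$$
y'=\left(\frac{H^*(r)}{r}\right)'\geq\frac{sr'}{r}=-\gamma rs\,(1-\Lambda_H(s))=-\gamma ry .
$$
Hence $y'+2\gamma ry\geq\gamma ry$, and with \eqref{sub} we get
$$
(V-\beta y)'+2\gamma r\,(V-\beta y)\leq0 .
$$
So $(V-\beta y)\exp(2\gamma\int_{t_0}^tr)$ is nonincreasing. Since $V(t_0)\leq E(0)\leq\beta y(t_0)$, we conclude that $E\leq V\leq\beta y$ on $[t_0,+\infty)$.
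\end{proof}

Assume finally that $\limsup_{s\searrow0}\Lambda_H(s)<1$. As $\Lambda_H$ is continuous and less than $1$ on $(0,s_0^2]$, we have $\lambda<1$. By \eqref{legendre}, $\psi(\xi)\leq\xi/(1-\lambda)$, and so $1/\psi^{-1}(\gamma_2t)\leq\gamma_3/t$ for all $t>0$. By \eqref{legendre} again, $L\leq(H')^{-1}$ on $(0,r_0]$. Therefore \eqref{decay} implies \eqref{decay2}, and the proof of Theorem \ref{thm} is complete. \qed

\paragraph{Proof of Corollary \ref{cor}.}
If $g'(0)>0$, then \eqref{growth} bounds $q=|\rho(f)|$ above and below by positive multiples of $p=|f|$. Hence $\kappa_0(p^2+q^2)\leq pq$ for some $\kappa_0\in(0,1/2]$. Using this in place of \eqref{point}, we obtain \eqref{window} with $r=1$ and without the term in $H^*$, so that $V'+2\gamma V\leq0$ on $[T,+\infty)$. It follows that $E_u(t)\leq E_u(0)e^{-2\gamma(t-T)}$ for all $t\geq0$, and $e^{2\gamma T}\leq e^{\kappa_0}<2$. \qed

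\section{Discretization issues}\label{sec_disc}
The viscous schemes below are those of \cite[Section 3]{APT}, which build on the linear theory of Ervedoza and Zuazua \cite{EZ}. To treat them together, we write the system as
\begin{equation}\label{abs}
u'+Au+S^*G(u)=0,
\end{equation}
where $S$ is a bounded operator with values in some Hilbert space, $G$ takes its values in the same space, and
\begin{equation}\label{abspoint}
\kappa r\left(\Vert Su\Vert^2+\Vert G(u)\Vert^2\right)\leq\Vert B\Vert H^*(r)+\langle Su,G(u)\rangle
\end{equation}
for all $u$ and all $r\in(0,r_0]$. Letting $r\to0$ shows that $\langle Su,G(u)\rangle\geq0$. By Lemma \ref{lem_point}, the system \eqref{eq} has this form, with $S=B^{1/2}$ and $G=B^{1/2}F$.

\subsection{Semi-discretization in space}\label{sec_space}
For each mesh size $h$, we identify the approximation space isometrically with a finite-dimensional subspace $X_h$ of $X$, and we call $P_h$ the orthogonal projection onto it. On $X_h$, let $A_h$ be skew-adjoint, and let $B_h=P_hB$ and $F_h=P_hF$. The viscosity operator $W_h$, written $(\triangle x)^\sigma\mathcal V_{\triangle x}$ in \cite{APT}, is selfadjoint and nonnegative, and $\Vert W_h\Vert\leq\nu$ for all $h$. The scheme is
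\begin{equation}\label{space}
u_h'+A_hu_h+B_hF_h(u_h)+W_hu_h=0 .
\end{equation}
As in \cite{APT}, we assume that \eqref{sign} and \eqref{growth} hold with $(U^{-1}u,U^{-1}F_h(u))$ in place of $(f,\rho(f))$, for all $u\in X_h$.

\begin{theorem}\label{thm_space}
Assume that, with $T$ and $C_T$ independent of $h$, all solutions of $\phi'+A_h\phi=0$ satisfy
$$
C_T\Vert\phi(0)\Vert^2\leq\int_0^T\left(\Vert B_h^{1/2}\phi\Vert^2+\Vert W_h^{1/2}\phi\Vert^2\right)dt .
$$
Then the solutions of \eqref{space} are global and obey the estimates of Theorem \ref{thm} with $\gamma_2=\kappa C_T/(T+T^3(\Vert B\Vert+\nu)^2)$, the constants $\gamma_1$ and $\gamma_3$ being defined from $\gamma_2$ as before.
\end{theorem}

\begin{proof}
The scheme has the form \eqref{abs} on $X_h$, with
$$
Su=(B_h^{1/2}u,W_h^{1/2}u),\qquad G(u)=(B_h^{1/2}F_h(u),W_h^{1/2}u),\qquad\Vert S\Vert^2\leq\Vert B\Vert+\nu .
$$
To check \eqref{abspoint}, integrate \eqref{point} against $b\,d\mu$ for the first components, and use $2\kappa r\leq1$ for the second ones. The Duhamel formula now gives $\Vert S\phi\Vert_{L^2}\leq\Vert Su\Vert_{L^2}+T\Vert S\Vert^2\Vert G(u)\Vert_{L^2}$, and we have $C_T\leq T\Vert S\Vert^2$. The rest of Section \ref{sec_proof} is unchanged.
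\end{proof}

\subsection{Semi-discretization in time and full discretization}\label{sec_time}
Let $\tau>0$ be the time step and let $\mathcal V$ be a nonnegative selfadjoint operator, which may depend on $\tau$. The viscous midpoint scheme for \eqref{abs} is
\begin{equation}\label{time}
\frac{\widetilde u^{k+1}-u^k}{\tau}+A\bar u^k+S^*G(\bar u^k)=0,\qquad\widetilde u^{k+1}=u^{k+1}+\tau\mathcal Vu^{k+1},
\end{equation}
where $\bar u^k=(u^k+\widetilde u^{k+1})/2$. We estimate any sequence satisfying \eqref{time}; the solvability of the nonlinear implicit step is not discussed here. Given $T\geq\tau$, set $N=\lfloor T/\tau\rfloor$, $E_k=\frac12\Vert u^k\Vert^2$ and
$$
Q(z)=\Vert\mathcal V^{1/2}z\Vert^2+\tau\Vert\mathcal Vz\Vert^2,\qquad|u|_N^2=\tau\sum_{k=0}^{N-1}\left(\Vert S\bar u^k\Vert^2+Q(u^{k+1})\right).
$$

\begin{theorem}\label{thm_time}
Assume that \eqref{abspoint} holds, that $\Vert S\Vert^2\leq K$, and that $C_T\Vert\phi^0\Vert^2\leq|\phi|_N^2$ for all solutions $\phi$ of \eqref{time} with $G=0$. Then, along any solution of \eqref{time}, the energy $E_k$ obeys the estimates of Theorem \ref{thm} at $t=k\tau$ with $\gamma_2=\kappa C_T/(T(1+TK)^2)$, the constants $\gamma_1$ and $\gamma_3$ being defined from $\gamma_2$ as before.
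\end{theorem}

With $S=B^{1/2}$ and $K=\Vert B\Vert$, this is the decay estimate of \cite[Theorem 3]{APT}. Applied to \eqref{space}, with $K=\Vert B\Vert+\nu$, it gives an estimate for the fully discrete scheme. That estimate is uniform in $h$ and $\tau$ whenever the discrete observability inequality is.

\begin{proof}
Taking the scalar product of the first equation of \eqref{time} with $\bar u^k$, and the squared norm of the second, we get
\begin{equation}\label{ddiss}
\begin{aligned}
\Vert\widetilde u^{k+1}\Vert^2-\Vert u^k\Vert^2&=-2\tau\langle S\bar u^k,G(\bar u^k)\rangle,\\
\Vert\widetilde u^{k+1}\Vert^2-\Vert u^{k+1}\Vert^2&\geq\tau Q(u^{k+1}).
\end{aligned}
\end{equation}
In particular $(E_k)$ is nonincreasing. For $G=0$, these relations show that $|\phi|_N^2\leq(TK+1)\Vert\phi^0\Vert^2$. Hence $C_T\leq1+TK$ and $\gamma_2Tr_0\leq1$.

Let $\phi$ solve the scheme with $G=0$ and $\phi^0=u^0$; it exists because $\mathrm{id}+\tau A/2$ and $\mathrm{id}+\tau\mathcal V$ are invertible. The same computation for $\theta=u-\phi$ gives
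\begin{equation}\label{dtheta}
\begin{aligned}
\Vert\widetilde\theta^{k+1}\Vert^2-\Vert\theta^k\Vert^2&\leq\tau\sqrt K\,\Vert G(\bar u^k)\Vert\left(\Vert\widetilde\theta^{k+1}\Vert+\Vert\theta^k\Vert\right),\\
\Vert\widetilde\theta^{k+1}\Vert^2-\Vert\theta^{k+1}\Vert^2&\geq\tau Q(\theta^{k+1}).
\end{aligned}
\end{equation}
Thus $\Vert\theta^{k+1}\Vert\leq\Vert\widetilde\theta^{k+1}\Vert\leq\Vert\theta^k\Vert+\tau\sqrt K\Vert G(\bar u^k)\Vert$. From now on, sums run over $0\leq k<N$. Since $\theta^0=0$, both $\Vert\theta^k\Vert$ and $\Vert\widetilde\theta^{k+1}\Vert$ are at most $R=\tau\sqrt K\sum\Vert G(\bar u^k)\Vert$ in this range, and summing \eqref{dtheta} gives $\tau\sum Q(\theta^{k+1})\leq2R^2$. Therefore
$$
|\theta|_N^2\leq(TK+2)R^2\leq(TK+2)\,TK\,\tau\sum\Vert G(\bar u^k)\Vert^2 .
$$
By observability and the Cauchy--Schwarz inequality,
$$
2C_TE_0\leq\left(|u|_N+|\theta|_N\right)^2\leq(1+TK)^2\left(|u|_N^2+\tau\sum\Vert G(\bar u^k)\Vert^2\right).
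$$
Multiply by $\kappa r\leq1/2$, and use \eqref{abspoint}, \eqref{ddiss} and $N\tau\leq T$. Since the argument can be started at any index $j$, we obtain
$$
2\gamma_2r\,E_j\leq\Vert B\Vert H^*(r)+\frac{E_j-E_{j+N}}{N\tau}\qquad\text{for all }j\geq0,\ r\in(0,r_0].
$$
These inequalities are preserved by convex combinations. So the piecewise affine function with $E(j\tau)=E_j$ satisfies \eqref{window} with $N\tau$ in place of $T$. Lemma \ref{lem_decay} gives \eqref{decay}, and \eqref{decay2} follows as before.
\end{proof}

\section{Conclusion and perspectives}
In the continuous and in the discrete settings, the decay rate comes from the same family \eqref{window} of linear inequalities. We end with two comments on the scope of the argument.

\paragraph{Unbounded damping operators.}
Lemma \ref{lem_decay} does not refer to the equation, and $\Vert B\Vert$ may be replaced in it by any positive constant. The inequality \eqref{point} can be integrated against any finite measure, including one carried by a boundary. For boundary damping, what remains to be supplied is well-posedness and a substitute for Lemma \ref{lem_obs}.

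\paragraph{Lower bounds.}
Only upper bounds are proved here. For their optimality in finite dimension when $\limsup_{s\searrow0}\Lambda_H(s)<1$, which is the reason for calling them sharp, see \cite{A10}.

\end{document}
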